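\documentclass[12pt]{article}

\newenvironment{pf}{\noindent\textbf{Proof.}~}{\hfill{$\Box$}\medskip}

\usepackage{amssymb,amsmath,amsfonts}
\usepackage{booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A construction of antipodal Gray codes of every length divisible by $2^{18}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
An antipodal Gray code of length $n$ is a cyclic Gray code on all
$n$-bit words in which every word lies exactly $n$ steps from its
complement. Snevily asked for which $n$ such codes exist. Killian and
Savage settled the odd lengths, the powers of two and $n=6$ in 2004,
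and left open whether any other length is possible. We construct an
antipodal Gray code for every $n$ divisible by $2^{18}$, so the
possible lengths have positive lower density. For every even
$n\ge360$, we also construct a Gray code in which all words lie at the
same distance $n+O(1)$ from their complements. The codes are obtained
by rounding a planar lattice and then splitting coordinates along a
matching of a hypercube.
\end{abstract}

\medskip
\noindent
{\bf Math Sc. Classification (2020):} 05C45, 05C70, 68R15.

\section{Introduction}\label{sec:introduction}

A \emph{Gray code} of length $n$ arranges all $2^n$ binary words on a
circle so that each step changes a single bit. Many versions with
additional constraints have been studied~\cite{Savage,Mutze}. Passing
from a word to its complement takes at least $n$ steps, and a Gray
code is called \emph{antipodal} if every word attains this bound in
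one of the two directions around the circle. Thus every word of an
antipodal code begins or ends a run of $n$ steps in which each bit
changes exactly once. This is a strong demand for the bits to change
at even rates. Related demands lead to the codes with long bit runs of
Goddyn and Gvozdjak~\cite{GG} and to the distance Gray codes of Bykov
and Perezhogin~\cite{BP}.

Snevily asked for which lengths an antipodal Gray code exists, and he
found examples for $n\le4$ (see~\cite{KS}). Killian and
Savage~\cite{KS} gave a recursive construction for every power of two.
They also showed that there is no such code for odd $n\ge5$ or for
$n=6$. Chang, Eu and Yeh~\cite{CEY} then introduced
\emph{$(n,t)$-antipodal} Gray codes, in which every word lies exactly
$t$ steps from its complement, where $n\le t\le2^{n-1}$. For odd
$n\ge3$ they proved that $t=2^{n-1}-1$ is the only possible value. For
even $n$ they gave two recursive constructions. These yield, for
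instance, values of the form $t=2^{n-1}-2^k$, and a second proof that
$t=n$ is possible when $n$ is a power of two.

These results leave Snevily's problem open for every even $n>6$ that
is not a power of two. To our knowledge, none of these lengths has
since been decided, and it was not known whether a length greater than
three must be a power of two. We show that it need not be. Our main
result, Theorem~\ref{thm:main}, gives an $(n,t)$-antipodal Gray code
whenever
\[
 n\text{ is even},\qquad 2^{18}\mid t,\qquad 20\log_2t\le n\le t.
\]
Hence antipodal Gray codes exist for all multiples of $2^{18}$.
Moreover, the least possible $t$ is $n+O(1)$ for all large even $n$,
in contrast with the odd case. We do not decide whether $t=n$ is
attained for the remaining even lengths.

The proof works with short Gray codes in which each coordinate stands
for a group of coordinates of the final code. We require each
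coordinate to change equally often in all runs of $t$ steps from a
prescribed family. If the period is long enough, a suitable coordinate
can be split into several by using Fink's matching
theorem~\cite{Fink} to join the copies of the short code. Shi and
Dai~\cite{SD} used this theorem to join circuits in their construction
of single-track Gray codes; in our setting an edge of the matching
selects the transitions of a whole period. We keep the copies disjoint
by moving them bijectively at each step, as in the streams
of~\cite{GG}. To reach a sufficiently long period with only a bounded
power of two dividing $t$, we encode a linear motion on a
two-dimensional torus.

Section~\ref{sec:preliminaries} introduces regular Gray codes and
states the results that we quote. Section~\ref{sec:splitting} shows
how to split a coordinate. Section~\ref{sec:base} builds a base code,
and Section~\ref{sec:period} lengthens its period.
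Section~\ref{sec:construction} contains the main theorem, a summary of
the construction and two examples. The remaining cases are discussed
in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:preliminaries}

The complement of a binary word $x$ is $\bar x$, and $e_1,e_2,\ldots$
are unit vectors over $\F_2$ or $\Z$. Logarithms have base two. A set
$X\subseteq\Z$ has \emph{period} $P>0$ if $X+P=X$; its \emph{density}
is then $\delta(X)=|X\cap[0,P)|/P$. The counting function
$N_X:\Z\to\Z$ is defined by $N_X(0)=0$ and by the rule that
$N_X(i+1)-N_X(i)$ is $1$ for $i\in X$ and $0$ otherwise. We call
$N_X(i)$ the \emph{index} of the element $i$ of $X$.

\subsection{Antipodal Gray codes}

\begin{defi}\normalfont
A \emph{Gray code} of length $k$ and period $2^k$ is a sequence
$(x_i)_{i\in\Z}$ in $\F_2^k$ such that $x_i$ and $x_{i+1}$ differ in
one coordinate, and $x_i=x_{i'}$ exactly when
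$i\equiv i'\pmod{2^k}$. It is \emph{$(k,t)$-antipodal} if
$\bar x_i\in\{x_{i-t},x_{i+t}\}$ for every $i$.
\end{defi}

We always take $x_0=0$. \emph{Step $i$} is the passage from $x_i$ to
$x_{i+1}$, and the \emph{class} of a coordinate is the set of steps
that change it. The classes partition $\Z$, and the coordinate of
$x_i$ with class $X$ equals $N_X(i)\bmod2$. We specify codes by their
classes.

\begin{lem}\label{lem:lift}
Let $X$ be a class of a Gray code of length $k$ and period $L=2^k$.
Let $X_1,\ldots,X_d$ be disjoint subsets of $X$, and put
$y(i)=(N_{X_1}(i),\ldots,N_{X_d}(i))\bmod2$. Assume that for all
$i,w\in\Z$,
\[
 y(i+wL)=y(i)\ \Longleftrightarrow\ 2^d\mid w.
\]
Then replacing $X$ by $X_1,\ldots,X_d$ and
$X\setminus(X_1\cup\cdots\cup X_d)$ gives a Gray code of length $k+d$.
\end{lem}

\begin{pf}
The new $i$th word determines, and is determined by, the pair
$(x_i,y(i))$. The pairs for $i$ and $i'$ agree exactly when
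$2^dL\mid i-i'$.
\end{pf}

\subsection{Regular sets of steps}

Fix $t=gm$, where $g$ is a power of two and $m$ is odd. For
$\beta\in\Z$, \emph{block $\beta$} consists of the integers in
$[\beta g,(\beta+1)g)$. Its last element is its \emph{link}, and the
others are its \emph{inner steps}. Let $S$ be the union of the blocks
with even $\beta$. Since $m$ is odd, $\Z$ is the disjoint union of $S$
and $S+t$.

\begin{defi}\normalfont
A periodic set $X\subseteq\Z$ is \emph{regular} if there is an integer
$r(X)>0$, its \emph{weight}, such that
\[
 |X\cap[i,i+t)|=r(X)\quad\text{for every }i\in S.
\]
Its \emph{mean gap} is $\rho(X)=r(X)/\delta(X)$. A regular set is
\emph{flexible} if it contains two regular subsets with different mean
gaps. A Gray code is \emph{regular} if all its classes are regular.
\end{defi}

The weights of the classes of a regular code have sum $t$.

\begin{lem}\label{lem:antipodal}
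A regular Gray code of length $n$ whose classes all have odd weight is
$(n,t)$-antipodal.
\end{lem}

\begin{pf}
We have $x_{i+t}=\bar x_i$ for $i\in S$. If $i\notin S$, then
$i-t\in S$.
\end{pf}

If $i$ is an inner step of an even block, then $i$ and $i+1$ both lie
in $S$. Every regular set $X$ therefore satisfies
\begin{equation}\label{eq:copy}
 i\in X\ \Longleftrightarrow\ i+t\in X
 \qquad(i\text{ an inner step of an even block}).
\end{equation}

\begin{lem}\label{lem:regular}
Let $X$ be regular.
\begin{enumerate}
\item[(a)] If $K\ne\emptyset$ has a period dividing $r(X)$, then
$X[K]=\{i\in X:N_X(i)\in K\}$ is regular, with weight $\delta(K)r(X)$
and mean gap $\rho(X)$.
\item[(b)] A periodic set that satisfies \eqref{eq:copy} and has
exactly $z>0$ elements in each block is regular, with weight $mz$ and
mean gap $t$.
\item[(c)] Suppose that $X$ has an inner step in every block, and let
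$X^\circ$ consist of the first such step in each block. Then $X^\circ$
is regular with mean gap $t$. If also $\rho(X)\ne t$, then every
regular set containing $X$ is flexible.
\end{enumerate}
\end{lem}

\begin{pf}
Any $r(X)$ consecutive indices include $\delta(K)r(X)$ elements of
$K$, and $X[K]$ has density $\delta(K)\delta(X)$. This gives (a). In
(b), an interval of length $t$ starting at the beginning of an even
block consists of $m$ blocks. By \eqref{eq:copy}, the count does not
change when the starting point moves within that block. Finally,
$X^\circ$ inherits \eqref{eq:copy} from $X$, so (c) follows from (b).
\end{pf}

\subsection{Matchings and networks}\label{subsec:networks}

We use Hall's marriage theorem and the following consequence of it: if
all degrees of a bipartite multigraph equal $D$, then its edges can be
partitioned into $D$ perfect matchings~\cite{BM}.

A \emph{switch in direction $j$} is a permutation of $\F_2^f$ that
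sends each word $x$ to $x$ or $x+e_j$. By the theorem of
Bene\v{s}~\cite{Benes}, every permutation of $\F_2^f$ is a product of
$2f-1$ switches, in the directions $1,2,\ldots,f,\ldots,2,1$. By
odd--even transposition sort~\cite[Section~5.3.4]{Knuth}, every list
of $r$ distinct numbers can be sorted in $r$ layers, each consisting
of disjoint transpositions of adjacent entries.

\subsection{Fink's theorem}

Let $Q_d$ be the graph on $\F_2^d$ whose edges are the pairs
$\{y,y+e_j\}$; such an edge has \emph{direction} $j$.

\begin{thm}[Fink~\cite{Fink}]\label{thm:fink}
For $d\ge2$, every partition $\mathcal P$ of $\F_2^d$ into pairs can
be completed by a perfect matching $\mathcal M$ of $Q_d$ so that
$\mathcal P\cup\mathcal M$ is a single cycle through all $2^d$ words.
\end{thm}

\section{Splitting a class}\label{sec:splitting}

Throughout this section, $X$ is a flexible set of weight $r\ge2$, and
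$P$ is a period of $X$ divisible by $2g$. We distribute the steps of
$X$ among $r$ letters so that each letter receives weight one.

\subsection{Free indices}

An integer $\kappa$ is \emph{bound} if $\kappa=N_X(i)$ for some
$i\in S$, and \emph{free} otherwise. The sets $X\cap[i,i+t)$ with
$i\in S$ are the runs of $r$ consecutive elements of $X$ that start at
a bound index.

\begin{lem}\label{lem:free}
For every $\kappa$, one of $\kappa,\kappa+r,\ldots,\kappa+(P-1)r$ is
free.
\end{lem}

\begin{pf}
Suppose that all these indices are bound. The set of bound indices has
period $|X\cap[0,P)|\le P$, so all of $\kappa+r\Z$ is bound. Thus $X$
is a disjoint union of sets $X\cap[i,i+t)$ with $i\in S$. Every
regular $Y\subseteq X$ then has $\delta(Y)/\delta(X)=r(Y)/r$, that is,
$\rho(Y)=\rho(X)$. This contradicts flexibility.
\end{pf}

\subsection{Valid words}

Let $\mu=\mu_0\cdots\mu_{c+r-1}$ be a word over $\{0,\ldots,r-1\}$.
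For $0\le\kappa\le c$, its \emph{window $\kappa$} is
$\mu_\kappa\cdots\mu_{\kappa+r-1}$. We call $\mu$ \emph{valid} if
windows $0$ and $c$ both equal $0\,1\cdots(r-1)$ and window $\kappa$
is a permutation for every bound $\kappa$. The \emph{$b$-exchange} on
an interval of positions interchanges the letters $0$ and $b$
throughout that interval.

\begin{lem}\label{lem:words}
Let $c\ge5Pr^2$. There are a valid word $\mu$ and intervals
$I_1,\ldots,I_{r-1},I'$ in $[r,c)$, with $I'$ disjoint from the
others, that have the following properties.
\begin{enumerate}
\item[(a)] The number of letters from $\{0,b\}$ in $I_b$ is odd, and
so is the number of letters from $\{0,1\}$ in $I'$.
\item[(b)] For each $b$, the word stays valid after the $b$-exchange
on $I_b$, the $1$-exchange on $I'$, or both.
\end{enumerate}
\end{lem}

\begin{pf}
Start with $0\,1\cdots(r-1)$ and continue by the rule
$\mu_{\kappa+r}=\mu_\kappa$, except that a \emph{swap at $\kappa$}
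sets
\[
 \mu_{\kappa+r-1}=\mu_\kappa,\qquad \mu_{\kappa+r}=\mu_{\kappa-1}.
\]
We swap only at free indices $\kappa\ge1$, no two of them consecutive.
Then window $\kappa$ is a permutation unless there is a swap at
$\kappa$.

In the first phase, whenever $\mu_{\kappa-1}=0$ and $\kappa$ is free,
we swap at $\kappa$, until $3r-2$ swaps have been made. The nonzero
letters keep their cyclic order, so $0$ is swapped in turn with
$1,2,\ldots,r-1,1,2,\ldots$. If $0$ occurs at position $j$, then by
Lemma~\ref{lem:free} the next swap produces a $0$ at a position at
most $j+Pr+1$. Let $j^*$ be the first index after the last swap with
$j^*\equiv c\pmod r$. Then $j^*\le(3r-2)(Pr+1)\le4Pr^2$.

In the second phase we sort window $j^*$. For $1\le j<r$, a swap at
$j^*+\tau r+j$ transposes entries $j-1$ and $j$ in passing from window
$j^*+\tau r$ to window $j^*+(\tau+1)r$. By Lemma~\ref{lem:free}, a
layer of disjoint adjacent transpositions can be carried out within
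any $P$ consecutive values of $\tau$. Using $r$ layers, we make window
$j^*+Pr^2$ equal to $0\,1\cdots(r-1)$, and we make no further swaps.
Since $j^*+Pr^2\le c$, the word $\mu$ is valid.

Suppose that two successive swaps of $0$ with $b$ in the first phase
occur at $\kappa<\kappa'$, and put $I=[\kappa+r-1,\kappa']$. Between
two consecutive zeros in $I$ the letter $b$ occurs once, because only
the letter being swapped with $0$ can be repeated there. Hence the
letters $0$ and $b$ appear in the order
\[
 \ldots,0,b\ \big|\ b,0,b,0,\ldots,0,b\ \big|\ b,0,\ldots,
\]
where the bars mark the ends of $I$. So $I$ contains an odd number of
them. In a window that is a permutation, the letters $0$ and $b$ are
consecutive terms of this sequence. They are therefore both inside $I$
or both outside, and the window remains a permutation after the
$b$-exchange on $I$.

Let $I_b$ be the interval given by swaps number $b$ and $b+r-1$, and
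let $I'$ be given by swaps number $2r-1$ and $3r-2$. These intervals
lie in $[r,c)$, and $I'$ lies to the right of every $I_b$. The zero of
a permutation window belongs to at most one of $I_b$ and $I'$, so at
most one of the two exchanges alters that window. This proves (b).
\end{pf}

\subsection{Joining the periods}

Valid words can be concatenated in any order, one for each period of
the code. Theorem~\ref{thm:fink} selects an order in which the new
coordinates run through all their values.

\begin{prop}\label{prop:split}
Let $X$ be a class of a regular Gray code of length $k$ and period
$L$, where $2g\mid L$, and assume that $c=|X\cap[0,L)|\ge5Pr^2$. Let
$r=1+r_1+\cdots+r_d$ with $d\ge1$ and all $r_j\ge1$. Then $X$ can be
split into classes of weights $1,r_1,\ldots,r_d$ so as to give a
regular Gray code of length $k+d$.
\end{prop}

\begin{pf}
Choose a map $\varphi$ from $\{0,\ldots,r-1\}$ onto $\{0,\ldots,d\}$
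with $\varphi^{-1}(0)=\{0\}$ and $|\varphi^{-1}(j)|=r_j$ for $j\ge1$.
Put $e_0=0$, and for a valid word $\mu$ define
\[
 D_\kappa(\mu)=\sum_{0\le i<\kappa}e_{\varphi(\mu_i)}\in\F_2^d
 \qquad(0\le\kappa\le c).
\]
Take $\mu$ from Lemma~\ref{lem:words}. The exchange on $I'$ adds
$e_{\varphi(1)}$ to $D_c(\mu)$. After applying it if necessary, we
have $\xi=D_c(\mu)\ne0$. For $1\le j\le d$, choose
$b\in\varphi^{-1}(j)$ and let $\mu^j$ be obtained from $\mu$ by the
$b$-exchange on $I_b$. This word is valid, and
\begin{equation}\label{eq:displacement}
 D_\kappa(\mu^j)-D_\kappa(\mu)\in\{0,e_j\},\qquad
 D_c(\mu^j)=\xi+e_j.
\end{equation}

Let $\mathcal P$ consist of the pairs $\{y,y+\xi\}$. There is a
matching $\mathcal M$ of $Q_d$ for which $\mathcal P\cup\mathcal M$ is
an alternating path through all words. For $d=1$ take
$\mathcal M=\emptyset$, and for $d\ge2$ delete one edge from the
matching in Theorem~\ref{thm:fink}. Put $\mu(y)=\mu^j$ if $y$ lies on
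an edge of $\mathcal M$ in direction $j$, and $\mu(y)=\mu$ if $y$ is
unmatched. Define
\[
 \pi_\kappa(y)=y+D_\kappa(\mu(y)).
\]
By \eqref{eq:displacement}, $\pi_\kappa$ interchanges the ends of some
edges of $\mathcal M$ and then adds $D_\kappa(\mu)$. It is therefore a
permutation of $\F_2^d$. Moreover, $\pi=\pi_c$ is the product of the
involutions given by $\mathcal M$ and $\mathcal P$. This product runs
along the path through every second vertex and returns through the
others, so $\pi$ is a cycle of length $2^d$.

For each $w\in\Z$, assign the first $c$ letters of $\mu(\pi^w(0))$ to
the steps of $X\cap[wL,(w+1)L)$ in order. Let $X_j$ be the set of
steps whose letter lies in $\varphi^{-1}(j)$. The bound indices have
period $c$, and all valid words begin and end with the same window.
Hence the letters on $X\cap[i,i+t)$ form a permutation for every
$i\in S$, and $X_0,\ldots,X_d$ are regular with the stated weights.
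For $0\le i<L$ and $\kappa=N_X(i)$, the vector $y(i+wL)$ of
Lemma~\ref{lem:lift} equals $\pi_\kappa(\pi^w(0))$. That lemma
completes the proof.
\end{pf}

\section{The base code}\label{sec:base}

From now on, $g=2^h$ with $h\ge18$. We construct a regular code of
period $L_0=2g^2$ by interleaving two copies of a code of period $g$.

\subsection{A code with short gaps}

\begin{lem}\label{lem:counter}
There is a Gray code of length $h$ whose classes $K_0,\ldots,K_{h-1}$
have period $g/2$ and meet every set of $g/8$ consecutive integers,
and in which $K_0$ contains all even integers not congruent to $2$,
$6$ or $10$ modulo $32$.
\end{lem}

\begin{pf}
Start with the reflected Gray code of period $g/8$, in which one class
$K_0$ consists of the even integers. For
$(L,s)=(g/8,2),(g/4,6),(g/2,10)$ in turn, split off from $K_0$ the set
$(s+32\Z)\setminus(s+L\Z)$. It has an odd number $L/32-1$ of elements
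in each interval of length $L$, so Lemma~\ref{lem:lift} applies with
$d=1$. The three new classes and the remainder of $K_0$ have gaps at
most $64$. Every other class is nonempty and has period $g/8$.
\end{pf}

\subsection{Interleaving two copies}

Since $m$ is odd, there is an integer $u$ with
\begin{equation}\label{eq:u}
 g/4\le u<3g/4,\qquad mu+(m+1)/2\equiv0\pmod{g/2}.
\end{equation}
Let $U$ consist of the first $u$ steps of every block and the links of
the even blocks. Put $V=\Z\setminus U$ and $\nu=g-u-1/2$. For
$i\in S$, the interval $[i,i+t)$ contains $m$ elements of each residue
class modulo $g$, and $(m+1)/2$ of its links belong to even blocks.
Thus $U$ and $V$ are regular, with
\begin{equation}\label{eq:weights}
 r(U)=mu+(m+1)/2,\qquad R:=r(V)=m\nu-1/2.
\end{equation}
Both weights are divisible by $g/2$ and are at least $t/4$. The
densities are $(u+1/2)/g$ and $\nu/g$, so
\begin{equation}\label{eq:gaps}
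 \rho(U)>t>\rho(V)=gR/\nu.
\end{equation}
Each of $U$ and $V$ has at least $g/4$ inner steps in every block.
With the notation of Lemma~\ref{lem:regular}, put
\[
 U_j=U[K_j],\quad V_j=V[K_j],\quad
 Y=V[14+32\Z]\cup V[18+32\Z]^\circ\subseteq V_0.
\]

\begin{prop}\label{prop:base}
The sets $U_0,\ldots,U_{h-1}$, $V_1,\ldots,V_{h-1}$, $Y$ and
$V_0\setminus Y$ are the classes of a regular Gray code of period
$L_0$. All of them are flexible, and so is every regular set
containing $V[22+32\Z]$.
\end{prop}

\begin{pf}
Regularity follows from Lemma~\ref{lem:regular}. The sets $U_j$,
$V_j$, $V[14+32\Z]\subseteq Y$ and
$V[22+32\Z]\subseteq V_0\setminus Y$ have an inner step in every
block, and their mean gaps differ from $t$ by \eqref{eq:gaps}. So
Lemma~\ref{lem:regular}(c) gives the statements about flexibility.

Let $x_i$ be the vector of the counting functions of the $2h+1$ sets
at $i$, reduced modulo two. Replacing $i$ by $i+L_0$ increases $N_U$
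and $N_V$ by multiples of $g$ and moves forward by $2g$ blocks. Hence
$x_{i+L_0}=x_i$.

Conversely, suppose that $x_i=x_{i'}$. Since
$N_{U_j}(i)=N_{K_j}(N_U(i))$, Lemma~\ref{lem:counter} gives
$N_U(i)\equiv N_U(i')\pmod g$. The same holds for $V$, because the
coordinates for $Y$ and $V_0\setminus Y$ determine the parity of
$N_{V_0}$. Adding the two congruences gives $i\equiv i'\pmod g$. Let
$i$ and $i'$ lie in blocks $\beta$ and $\beta'$. The inner steps of
all blocks are divided between $U$ and $V$ in the same way, so the two
congruences also hold at $\beta g$ and $\beta'g$. Corresponding inner
steps of the two blocks therefore belong to the same class, and
$x_{\beta g}=x_{\beta'g}$. Now
\[
 N_Y(\beta g)=N_{14+32\Z}\bigl(N_V(\beta g)\bigr)+\beta,
\]
and the parity of the first term depends only on $N_V(\beta g)$ modulo
$64$. Thus $\beta'-\beta$ is even, and
$N_U(\beta'g)-N_U(\beta g)=(2u+1)(\beta'-\beta)/2$. This number is
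divisible by $g$, so $2g\mid\beta'-\beta$ and
$i\equiv i'\pmod{L_0}$.
\end{pf}

\section{Lengthening the period}\label{sec:period}

Proposition~\ref{prop:split} needs a period that is large compared
with $t^2$, whereas $L_0$ does not grow with $m$. We add coordinates
that record the position of a point moving on a torus whose side is
proportional to $t$. Fix the constants
\[
 B=2^{50},\qquad C=2^{11},\qquad H=4C=2^{13},\qquad
 \varepsilon=2^{-20},
\]
and put $\zeta=R/H$ and $\zeta_0=2g\nu/H$. Both are positive integers.

\subsection{A planar lattice}

The point will move by two vectors $a$ and $a'$. The first equation
below gives its displacement during $t$ steps, and the second gives
its displacement during one period of the base code.

\begin{lem}\label{lem:lattice}
There are a power of two $q$ with $2^{-18}t\le q<2^{-15}t$, positive
integers $\ell$ and $J$ with $J$ odd, and vectors
$a,a'\in[1/9,1/3]^2$ such that $\omega=(q,q)$ and
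$v=(\ell,\ell+1)/(Bq)$ satisfy $v\in[2^{-26},2^{-23}]^2$ and
\begin{equation}\label{eq:motion}
 \zeta a+\frac{t}{8H}(a'-a)=\omega,\qquad
 \zeta_0a+\frac{g^2}{4H}(a'-a)=Jv.
\end{equation}
\end{lem}

\begin{pf}
Choose $q$ so that $\alpha=Hq/R$ lies in $[1/8,1/4)$. The bounds on
$q$ follow from $t/4\le R<t$; in particular $q\ge1$. The number
\[
 \theta=\frac{2g}{mJ}\Bigl(q+\frac{\alpha}{2H}\Bigr)
\]
exceeds one for $J=1$. Take the largest odd $J$ with
$\theta\ge2^{-25}$, so that $\theta<3\cdot2^{-25}$, and put
$\ell=\lfloor\theta Bq\rfloor$. Both coordinates of $v$ are within
$1/(Bq)$ of $\theta$, which gives the bounds on $v$. Define
\[
 a=2H\Bigl(\frac{mJ}{2g}v-\omega\Bigr),\qquad
 a'=a+\frac{8R}{t}\bigl((\alpha,\alpha)-a\bigr).
\]
Since $mJ/(2g)\le2q/\theta\le2^{26}q$, for $j=1,2$ we have
\[
 |a_j-\alpha|=2H\,\frac{mJ}{2g}\,|v_j-\theta|\le2^{-10},\qquad
 |a'_j-\alpha|\le7\cdot2^{-10}.
\]
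Hence $a,a'\in[1/9,1/3]^2$. The first equation in \eqref{eq:motion} is
the definition of $a'$. By $m\nu=R+1/2$, the left side of the second
equals $(2g/m)(\omega+a/(2H))=Jv$.
\end{pf}

Define the lattices
\[
 \Lambda=\Z v+q\Z^2,\qquad
 \Gamma=\{qx:x\in\Z^2,\ x_1+x_2\text{ even}\}.
\]
Note that $\omega\in\Gamma$. The vector $v$ has order $Bq^2$ modulo
$q\Z^2$, and $Bq^2v=q(\ell,\ell+1)\notin\Gamma$. Hence $\Lambda$ has
covolume $1/B$, and
\begin{equation}\label{eq:cyclic}
 \Lambda/\Gamma\text{ is cyclic of order }2Bq^2
 \text{ with generator }Jv.
\end{equation}
A vector of $q\Z^2$ parallel to $v$ is an integer multiple of
$q(\ell,\ell+1)$, so $\Lambda\cap\R v=\Z v$. Thus $\Lambda$ lies on
lines parallel to $v$ at spacing $1/(B|v|)\le2^{-24}$. Let $T$ be the
rectangle centred at the origin with one side $v$ and the other of
this length. Its $\Lambda$-translates tile the plane, and
$T\subseteq[-\varepsilon,\varepsilon]^2$. Comparing areas, we see that
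the number of points of a coset of $\Lambda$ in an axis-parallel
rectangle with sides $x,y>2\varepsilon$ lies between
\begin{equation}\label{eq:count}
 B(x-2\varepsilon)(y-2\varepsilon)\quad\text{and}\quad
 B(x+2\varepsilon)(y+2\varepsilon).
\end{equation}

\subsection{Rounding the lattice}

A \emph{rounding} of a coset $\Omega$ of $\Lambda$ is a map
$\Omega\to\Z^2$ that commutes with translations by $q\Z^2$ and takes
every value exactly $B$ times. A \emph{unit move} is one of $(0,0)$,
$(1,0)$ and $(0,1)$. The use of Hall's theorem below is standard in
the study of uniformly spread sets~\cite{Laczkovich}.

\begin{lem}\label{lem:rounding}
There is a map $\Phi:\R^2\to\Z^2$ that restricts to a rounding of
every coset of $\Lambda$ and has the following property. For every
coset $\Omega$ and every $s\in[1/9,1/3]^2$, there is a rounding
$\Phi'$ of $\Omega$ such that $\Phi'(p)-\Phi(p)$ and
$\Phi(p+s)-\Phi'(p)$ are unit moves for all $p\in\Omega$.
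\end{lem}

\begin{pf}
Fix $\Omega$. The torus $\R^2/q\Z^2$ is tiled by the $Bq^2$ rectangles
$p+T$ with $p\in\Omega/q\Z^2$, and also by $q^2$ unit squares
$z+[0,1]^2$. Any $j$ of the rectangles have total area $j/B$, so they
meet at least $j/B$ squares. Apply Hall's theorem with $B$ copies of
each square and lift the matching to the plane. This gives a rounding
$\Phi$ with
\begin{equation}\label{eq:close}
 p-\Phi(p)\in[-\varepsilon,1+\varepsilon]^2.
\end{equation}
Do this for every coset. By \eqref{eq:close},
$\Phi(p+s)-\Phi(p)\in\{0,1\}^2$. Call $p$ \emph{horizontal} if the
first coordinate of this difference is one, and \emph{diagonal} if
both are.

Consider the $B$ points $p\in\Omega$ with $\Phi(p)=z$. The diagonal
ones satisfy $1-s_j-\varepsilon\le p_j-z_j\le1+\varepsilon$ for
$j=1,2$. By \eqref{eq:count}, their number is at most
$B(s_1+4\varepsilon)(s_2+4\varepsilon)<Bs_1/2$. The horizontal ones
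include all $p\in\Omega$ with
\[
 1-s_1+\varepsilon<p_1-z_1<1-\varepsilon,\qquad
 \varepsilon<p_2-z_2<1-\varepsilon,
\]
so their number is at least
$B(s_1-4\varepsilon)(1-4\varepsilon)>Bs_1/2$. For each $z$, choose
$\lfloor Bs_1/2\rfloor$ horizontal points, including all the diagonal
ones, in a way that is invariant under $q\Z^2$. Put
$\Phi'(p)=\Phi(p)+(1,0)$ for the chosen points and $\Phi'(p)=\Phi(p)$
for the others. Each $z$ loses as many points as it gains, so $\Phi'$
is a rounding, and both differences are unit moves.
\end{pf}

\subsection{Encoding the motion}

For $3\le j<\log q$, put
\[
 A_j=2^{j-1}+2^j\Z,\qquad A'_j=1+2^{j-2}+2^{j-1}\Z.
\]
These sets are pairwise disjoint. Let $q_0=\min(q,8)$ and
$d_0=2\log(q/q_0)$, and let $F:\Z^2\to\Z^{d_0}$ have the coordinates
\begin{equation}\label{eq:encoding}
 N_{A_j}(z_1)+N_{A'_j}(z_2),\qquad N_{A_j}(z_2)+N_{A'_j}(z_1)
 \qquad(3\le j<\log q).
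\end{equation}
A unit move increases $F$ by zero or by a unit vector. The terms
involving $A'_j$ are included to make the new classes flexible.

The vector $F(z)\bmod2$ depends only on $z\bmod q$. Together with
$z\bmod q_0$, it determines $z\bmod q$. Indeed, if $z\bmod2^j$ is
known, then so are the parities of $N_{A'_j}(z_1)$ and
$N_{A'_j}(z_2)$. From \eqref{eq:encoding} we obtain the parities of
$N_{A_j}(z_1)$ and $N_{A_j}(z_2)$, and hence $z\bmod2^{j+1}$. By
counting, $F\bmod2$ takes each value in $\F_2^{d_0}$ exactly $q_0^2$
times on $(\Z/q\Z)^2$.

Put $2^f=q_0^2B$, so that $f\le56$. For any rounding $\Phi^*$ of
$\Omega$, the map $F\Phi^*\bmod2$ takes each value $2^f$ times on
$\Omega/q\Z^2$. A \emph{labelling} for $\Phi^*$ is a map
$\lambda:\Omega/q\Z^2\to\{0,1\}^f$ such that
$(F\Phi^*,\lambda)\bmod2$ is a bijection onto $\F_2^{d_0+f}$. Fix a
labelling $\lambda$ for $\Phi$ on each coset, put $d=d_0+f+1$, and
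define
\[
 \iota(p)=\Bigl\lfloor\frac{p_1+p_2}{q}\Bigr\rfloor,\qquad
 \Psi(p)=\bigl(F\Phi(p),\lambda(p),\iota(p)\bigr)\in\Z^d.
\]
Each class modulo $q\Z^2$ consists of two classes modulo $\Gamma$,
which we call \emph{twins}. The parity of $\iota$ distinguishes them.
Thus $\Psi\bmod2$ is a bijection from $\Omega/\Gamma$ to $\F_2^d$.

\begin{lem}\label{lem:routing}
There is a vector $\eta\in(2\Z)^d$, zero in the first $d_0$
coordinates and positive in the others, with the following property.
For every coset $\Omega$ and every $s\in[1/9,1/3]^2$, one can assign
to each $p\in\Omega$ a word $w(p,s)$ of $C$ letters from
$\{0,e_1,\ldots,e_d\}$, depending only on $p\bmod\Gamma$ and $s$, so
that the following hold.
\begin{enumerate}
\item[(a)] The letters of $w(p,s)$ have sum $\Psi(p+s)-\Psi(p)+\eta$.
\item[(b)] For $0\le k\le C$, adding the first $k$ letters of $w(p,s)$
to $\Psi(p)$ and reducing modulo two gives a bijection
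$\Omega/\Gamma\to\F_2^d$.
\item[(c)] The letters $e_1,\ldots,e_{d_0}$ occur only as the
increments of $F$ along the two unit moves of
Lemma~\ref{lem:rounding}. The last letter is
$(\iota(p+s)-\iota(p))e_d$.
\end{enumerate}
\end{lem}

\begin{pf}
We build all the words simultaneously. The \emph{state} of $p$ is the
sum of $\Psi(p)$ and the letters written so far, modulo two. Between
the operations below, the states of twins differ exactly in the last
coordinate.

We first show how to change one labelling into another for the same
rounding. For each value of the first $d_0$ coordinates of the state,
this is a permutation of the labels. Write it as a product of $2f-1$
switches, with the directions given in
Section~\ref{subsec:networks}. For one switch, let $x$ be the unit
vector of the label coordinate concerned, and let $y=e_d$. Consider
four states that agree outside these two coordinates. The switch
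changes the labels of all four or of none. In the latter case, append
$x\,x\,y\,0\,0\,0$ to all four words. In the former case, use the
following table, which records the two coordinates in the order $x,y$.
\begin{center}
\begin{tabular}{ccc}
\toprule
Initial state & Letters & Successive states\\
\midrule
00 & $x\ y\ x\ x\ 0\ 0$ & 10\ \ 11\ \ 01\ \ 11\ \ 11\ \ 11\\
01 & $0\ 0\ x\ x\ y\ x$ & 01\ \ 01\ \ 11\ \ 01\ \ 00\ \ 10\\
10 & $x\ 0\ 0\ 0\ y\ 0$ & 00\ \ 00\ \ 00\ \ 00\ \ 01\ \ 01\\
11 & $0\ y\ 0\ 0\ 0\ x$ & 11\ \ 10\ \ 10\ \ 10\ \ 10\ \ 00\\
\bottomrule
\end{tabular}
\end{center}
The four states are distinct at every stage. In both cases, the sum of
the six letters is $2x+y$ plus the change of the label, regarded as an
integer vector with entries $0$ and $1$.

Next, let $\Phi_1$ and $\Phi_2$ be roundings of $\Omega$ such that
$\Phi_2-\Phi_1$ is always a unit move. Form a bipartite multigraph on
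two copies of $\F_2^{d_0}$, with an edge from $F\Phi_1(p)\bmod2$ to
$F\Phi_2(p)\bmod2$ for each $p\in\Omega/q\Z^2$. All its degrees equal
$2^f$. A partition into perfect matchings, indexed by $\{0,1\}^f$, is
a labelling for both roundings. Change to this labelling and append
the letter $F\Phi_2(p)-F\Phi_1(p)$. The states remain distinct.

Apply this operation to pass from $\Phi$ to $\Phi'$, and then from
$\Phi'$ to the rounding $p\mapsto\Phi(p+s)$. Change the labelling to
$p\mapsto\lambda(p+s)$, and append $e_d$ to every word. So far we have
used $18(2f-1)+3<C$ letters. Pad with zeros, and end with
$(\iota(p+s)-\iota(p))e_d$. This letter is $0$ or $e_d$ and is the
same for twins, so it keeps the states distinct. We have proved (b)
and (c). Statement (a) holds with $\eta$ equal to $e_d$ plus the sum
of the vectors $2x+y$ over the $3(2f-1)$ switches. Its last coordinate
is $6f-2$, so $\eta$ has the required form.
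\end{pf}

\subsection{Adding the new coordinates}

\begin{prop}\label{prop:long}
There is a regular Gray code of period $L=4Bg^2q^2$ whose classes are
all flexible and include $U_0$.
\end{prop}

\begin{pf}
The set $W=V[4\Z]$ is regular of weight $C\zeta$ and lies in the class
$V_0\setminus Y$ of the base code. For $\sigma\in\Z$, let
\emph{group $\sigma$} consist of the elements of $W$ with indices in
$[\sigma C,(\sigma+1)C)$. The inner steps of each block contain at
least $g/(4H)-1\ge g/(8H)$ whole groups. Call the first $g/(8H)$ of
them \emph{special}. Put $s_\sigma=a'$ for special groups and
$s_\sigma=a$ for the others, and define
\[
 p_0=0,\qquad p_{\sigma+1}=p_\sigma+s_\sigma\quad(\sigma\in\Z).
\]
Write $w(p_\sigma,s_\sigma)$ on the steps of group $\sigma$, and let
$X_j$ be the set of steps carrying $e_j$, for $1\le j\le d$.

Translation by $L_0$ sends group $\sigma$ to group $\sigma+\zeta_0$
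and preserves the special groups, of which there are $g^2/(4H)$ in
each period. By \eqref{eq:motion},
\begin{equation}\label{eq:period-shift}
 s_{\sigma+\zeta_0}=s_\sigma,\qquad p_{\sigma+\zeta_0}=p_\sigma+Jv.
\end{equation}
Fix $i$ and write $N_W(i)=\sigma C+k$ with $0\le k<C$. Since $\eta$ is
even, Lemma~\ref{lem:routing}(a) shows that the vector
$(N_{X_j}(i))_j$ is congruent modulo two to
$\Psi(p_\sigma)-\Psi(0)$ plus the first $k$ letters of
$w(p_\sigma,s_\sigma)$. Adding multiples of $L_0$ to $i$ fixes $k$ and
$s_\sigma$. By \eqref{eq:cyclic}, it moves $p_\sigma$ cyclically
through all $2Bq^2=2^d$ elements of $(p_\sigma+\Lambda)/\Gamma$. Hence
Lemmas~\ref{lem:routing}(b) and~\ref{lem:lift} give a Gray code of
period $2^dL_0=L$.

Now let $i\in S$, with $\sigma$ and $k$ as above. Then
$N_W(i+t)=(\sigma+\zeta)C+k$. By \eqref{eq:copy}, translation by $t$
maps the special groups of an even block onto those of the translated
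block. By Lemma~\ref{lem:regular}(b), exactly $t/(8H)$ special groups
have their last step in $[i,i+t)$. The groups ending in this interval
are $\sigma,\ldots,\sigma+\zeta-1$, so \eqref{eq:motion} gives
\begin{equation}\label{eq:window-shift}
 p_{\sigma+\zeta}=p_\sigma+\omega.
\end{equation}
If $k>0$, then group $\sigma$ can be special only if it lies in the
block of $i$, and group $\sigma+\zeta$ only if it lies in the block of
$i+t$. In this case $s_{\sigma+\zeta}=s_\sigma$, and
$p_{\sigma+\zeta}\equiv p_\sigma\pmod\Gamma$.

Consider a set $Z\subseteq W$ whose positions within group $\sigma$
depend only on $p_\sigma\bmod\Gamma$ and $s_\sigma$. Suppose that it
has $G(p_{\sigma+1})-G(p_\sigma)+\gamma$ elements in that group, where
$\gamma$ is constant and there is a linear form $\psi$ with
$G(p+x)=G(p)+\psi(x)$ for $x\in q\Z^2$. Then $Z$ has period $L$. By
the preceding paragraph, it has equally many elements among the first
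$k$ steps of groups $\sigma$ and $\sigma+\zeta$. Summing over groups
and using \eqref{eq:window-shift} and \eqref{eq:period-shift}, we
obtain
\begin{equation}\label{eq:new-weights}
 |Z\cap[i,i+t)|=\psi(\omega)+\gamma\zeta\quad(i\in S),\qquad
 \delta(Z)=\frac{\psi(Jv)+\gamma\zeta_0}{L_0}.
\end{equation}
We apply this to the three kinds of new classes.

For $j\le d_0$, divide $X_j$ into two sets according to whether the
letter comes from the move $(1,0)$ or $(0,1)$. For these sets,
$\gamma=0$ and $G$ is the corresponding term of \eqref{eq:encoding},
evaluated at $\Phi(p)$. The forms $\psi$ are positive multiples of
$x_1$ and $x_2$, respectively. So both sets are regular, with mean
gaps $qL_0/(Jv_1)$ and $qL_0/(Jv_2)$. Since $v_1\ne v_2$, their union
$X_j$ is flexible.

For $d_0<j<d$, take $Z=X_j$, $G=\Psi_j$, $\psi=0$ and
$\gamma=\eta_j$. Then $X_j$ is regular with mean gap
$\zeta L_0/\zeta_0=gR/\nu\ne t$. It has at least $\eta_j-1\ge1$
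elements in every group, and hence an inner step in every block. It is
flexible by Lemma~\ref{lem:regular}(c).

For $j=d$, the elements of $X_d$ that end a group form a regular set,
by \eqref{eq:new-weights} with $G=\iota$ and $\gamma=0$. The previous
argument applies to the other elements, with $G=0$ and
$\gamma=\eta_d$. Thus $X_d$ is flexible.

Finally, the remainder of $V_0\setminus Y$ contains $V[22+32\Z]$ and
arises from a regular set by removing disjoint regular subsets. So it
is regular, and it is flexible by Proposition~\ref{prop:base}. The
other classes of the base code are unchanged.
\end{pf}

\section{Construction and examples}\label{sec:construction}

The class $U_0$ still has the short period $L_0$, so it can be split
first. This makes the period of the code large enough for all other
classes.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $t$ be a positive multiple of $2^{18}$, and let $n$ be an even
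integer with $20\log t\le n\le t$. Then an $(n,t)$-antipodal Gray code
exists. In particular:
\begin{enumerate}
\item[(a)] there is an antipodal Gray code of every length divisible
by $2^{18}$;
\item[(b)] for every even $n\ge360$, there is an $(n,t)$-antipodal
Gray code with $n\le t<n+2^{18}$.
\end{enumerate}
\end{thm}

\begin{pf}
Take the code of Proposition~\ref{prop:long}. The bounds on $q$ and
the inequalities $2^{18}\le g\le t$ give
\begin{equation}\label{eq:size}
 2^{16}g^2t^2\le L\le2^{22}t^4\le2^{-14}t^6.
\end{equation}
So the code has fewer than $6\log t$ classes. Since
$\delta(K_0)\ge1/4$, we also have $\delta(U_0)\ge1/16$ and
$r(U_0)\ge t/16\ge8\log t$.

For each class $X$ choose an integer $n_X\equiv r(X)\pmod2$ with
$1\le n_X\le r(X)$, so that $n_{U_0}\ge8\log t-10$ and
$\sum_Xn_X=n$. This is possible because the smallest choices
satisfying the other conditions have sum below $20\log t$, the largest
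have sum $t$, and every even sum between these occurs. We split each
$X$ with $n_X\ge2$ into $n_X-1$ classes of weight one and one class of
odd weight $r(X)-n_X+1$.

By \eqref{eq:size}, the class $U_0$ has at least
$2^{12}g^2t^2\ge5L_0r(U_0)^2$ steps in $[0,L)$. Hence
Proposition~\ref{prop:split} applies to it with $P=L_0$. This
multiplies the period of the code by
\[
 2^{n_{U_0}-1}\ge2^{-11}t^8\ge5Lt^2.
\]
Every other original class $X$ is nonempty and has period $L$. It
therefore has at least $5Lr(X)^2$ steps in a period of the new code,
and further splittings only increase this number. Apply
Proposition~\ref{prop:split} with $P=L$ to those with $n_X\ge2$, one
at a time. The result is a regular code of length $n$ with odd
weights, which is $(n,t)$-antipodal by Lemma~\ref{lem:antipodal}.

For (a), take $t=n$. For (b), take the least multiple $t$ of $2^{18}$
with $t\ge n$. Either $t=2^{18}$ and $20\log t=360$, or $n>2^{18}$ and
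$t<2n$. In both cases $20\log t\le n$.
\end{pf}

\subsection{Construction algorithm}

Only finitely many cosets of $\Lambda$ contain a point $p_\sigma$, by
\eqref{eq:period-shift}. The proof therefore gives a finite procedure.

\begin{enumerate}
\item Write $t=gm$, solve \eqref{eq:u}, and form the classes of
Proposition~\ref{prop:base}.
\item Compute $q$, $v$, $a$ and $a'$ as in Lemma~\ref{lem:lattice}.
Find the roundings and labellings of the cosets that occur by
bipartite matching.
\item Write the words of Lemma~\ref{lem:routing} on the groups of $W$
to obtain the code of Proposition~\ref{prop:long}.
\item Split $U_0$ and then the other classes. For each class, build
the word of Lemma~\ref{lem:words}, complete the pairs $\{y,y+\xi\}$ by
Theorem~\ref{thm:fink}, and concatenate the valid words along the
resulting cycle.
\item Starting from the zero word, change at step $i$ the coordinate
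whose class contains $i$.
\end{enumerate}

\subsection{Examples}

\begin{ex}\normalfont
Let $r=3$ in Lemma~\ref{lem:words}, and suppose that $1$, $5$ and $9$
are free. The first three swaps give the upper word below, in which
$I_1=[3,9]$ is underlined. The $1$-exchange gives the lower word.
\[
\begin{array}{c}
 0\,1\,2\,\underline{1\,0\,2\,1\,2\,0\,1}\,2\,1\,0\cdots\\[2pt]
 0\,1\,2\,\underline{0\,1\,2\,0\,2\,1\,0}\,2\,1\,0\cdots
\end{array}
\]
In both words, every displayed window other than $1$, $5$ and $9$ is a
permutation. The exchange alters five letters, so it changes the
parity of the number of ones.
\end{ex}

\begin{ex}\normalfont
The smallest new length given by Theorem~\ref{thm:main}(a) is
$n=3\cdot2^{18}=786{,}432$. Here $m=3$, $u=174{,}762$,
$r(U)=2^{19}$ and $R=2^{18}$, and the base code has length $37$. We
find $q=4$, $d_0=0$ and $f=54$, so Proposition~\ref{prop:long} gives a
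regular code of length $92$. Splitting its $92$ classes into classes
of weight one produces the antipodal code.
\end{ex}

\section{Conclusion and open problem}\label{sec:conclusion}

We have shown that an antipodal Gray code exists whenever its length
is divisible by $2^{18}$. Thus the lengths found by Snevily and by
Killian and Savage~\cite{KS} are not the only ones: every odd number
is the odd part of a possible length, and the possible lengths have
positive lower density. For all even $n\ge360$, the least $t$
admitting an $(n,t)$-antipodal code is determined up to an additive
constant.

Snevily's problem remains open for the even lengths $n\ge10$ that are
neither powers of two nor multiples of $2^{18}$. We have not optimized
the exponent $18$. Some divisibility assumption is necessary, since
odd lengths $n\ge5$ are impossible, but our method needs a large one
because whole words from Lemma~\ref{lem:routing} must fit inside a
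block. When $n\equiv2\pmod4$, a block has only one inner step. It
would be interesting to decide whether every multiple of four is
possible, and whether any length $n\equiv2\pmod4$ with $n>2$ is
possible.

\end{document}
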